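# A short proof of the Li–Xu–Zhang convergence theorem for k-convex star-shaped hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xu and Zhang proved that a closed, star-shaped, $k$-convex hypersurface contracting with speed $|X|^{\alpha/\beta}\sigma_k^{1/\beta}$, where $0<\beta\le1$ and $\alpha\ge k+\beta$, becomes round after rescaling. We give a short proof. The speed bounds, the gradient bound and the exponential decay all come from one linear equation, which is given by the symmetries of the flow. The curvature bound comes from an exact cancellation in the evolution of the ratio of mean curvature to speed. We also recover their other three convergence theorems.

## 1. Introduction

Let $n\ge2$ and $1\le k\le n$. For a closed hypersurface in $\mathbb R^{n+1}$, write $X$ for the position, $\nu$ for the outer unit normal and $h$ for the Weingarten map. Put $H=\operatorname{tr}h$, $r=|X|$ and $u=\langle X,\nu\rangle$. The hypersurface is *star-shaped* if it is a smooth radial graph over $\mathbb S^n$, so that $u>0$. It is *$k$-convex* if $h$ lies everywhere in $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, where $\sigma_j$ is the $j$-th elementary symmetric function of the eigenvalues.

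We study the flow
$$\partial_tX=-\Phi\nu,\qquad \Phi=r^{\alpha/\beta}\sigma_k(h)^{1/\beta},\qquad \beta>0,\quad \alpha\ge k+\beta. \tag{1}$$
Set
$$a=\frac\alpha\beta,\qquad p=\frac k\beta,\qquad m=a-p-1\ge0,\qquad \gamma=\binom nk^{1/\beta}.$$
The unit sphere shrinks with radius $\lambda(t)=e^{-\gamma t}$ if $m=0$, and $\lambda(t)=(1+m\gamma t)^{-1/m}$ if $m>0$. As in [LXZ], rates of convergence are measured in the normalized time $\tau=-\gamma^{-1}\log\lambda(t)$.

**Theorem 1** ([LXZ, Theorem 1.1]). *Let $k\ge2$, $0<\beta\le1$ and $\alpha\ge k+\beta$. Let $M_0$ be smooth, closed, star-shaped and $k$-convex. Then (1) has a unique smooth $k$-convex solution $M_t$ for all $t\ge0$. It stays star-shaped and contracts to the origin. The rescaled hypersurfaces $\lambda(t)^{-1}M_t$ converge exponentially in $C^\infty$ to a sphere centred at the origin.*

**Theorem 2** ([LXZ, Theorems 1.2–1.4]). *The same holds if the hypothesis "$k\ge2$, $0<\beta\le1$" is replaced by any one of the following:*

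- *(a) $\beta=k\ge2$;*
- *(b) $k=1$ and $\beta>0$;*
- *(c) $\beta>0$ and $M_0$ is uniformly convex. In this case $M_t$ stays uniformly convex.*

### Previous work

Li, Sheng and Wang [LSW] treated $\beta=1$ for uniformly convex data, and for mean-convex data when $k=1$. Xiao [X] treated $k=\beta=2$. Theorems 1 and 2 are due to Li, Xu and Zhang [LXZ]. Later papers extend them. Ding and Li [DL] allow angular and support-function factors in the supercritical case. Sheng and Yang [SY] allow non-homogeneous radial weights, and [SSY] treats convex hypersurfaces in a hemisphere. I know of no simpler proof of Theorem 1 than the original one.

After the $C^0$ bound, that proof has five steps:

1. a gradient estimate, by a computation with third derivatives of the radial function;
2. a lower bound for the speed;
3. an upper bound for the speed, using $\Phi/(u-c)$ and the Newton–Maclaurin inequalities;
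4. a curvature bound, using $H/(\Phi-c)$, an inequality of Guan, Li and Li [GLL], absorption of gradient terms, and a lower bound for $\sum_i\kappa_i^2\,\partial\sigma_k/\partial\kappa_i$;
5. decay of the gradient, in three separate cases.

### What is new

The statements are not new. The contribution is the proof, which is simpler in two ways.

- **One linear equation replaces steps 1, 2, 3 and 5.** This is equation (6) below. Its coefficients are never computed.
- **Step 4 becomes a cancellation.** We use the plain ratio $H/\Phi$ and differentiate $\log\Phi$ instead of $\Phi$. Every unbounded term then cancels or has the right sign, so nothing has to be absorbed. The resulting bound is explicit and uses neither the gradient estimate nor the speed estimates. The one inequality it needs, Lemma 4, has a three-line proof.

Sections 2–4 prove Theorem 1. Section 5 is needed only for Theorem 2.

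Several ideas have precedents. Estimating the time derivative of $\log r$ by the maximum principle is classical for expanding flows [Ge, U]; see also [I, Lemma 2.4]. The ratio of $H$ to the speed is standard for concave speeds of degree one [A1], although the speed in Theorem 1 is not concave. Comparing $\sigma_k$ with $\sigma_1$ to control third derivatives is the idea of [GLL], also used in [LXZ]. Gårding roots are used for finer concavity inequalities in [Y].

### Standard tools

We use no result from [LXZ]. Besides the basic hypersurface identities, short-time existence and Schauder theory, the proof of Theorem 1 uses three classical facts.

**(G)** [Gå, CNS]. In the space of symmetric matrices, $\Gamma_k$ is a convex cone and a connected component of $\{\sigma_k\ne0\}$. On it, $(\partial\sigma_k/\partial A_{ij})$ is positive definite and $\sigma_k^{1/k}$ is concave. For $A\in\Gamma_k$ and symmetric $B$, there are *real* numbers $\mu_1,\dots,\mu_k$ such that
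$$\sigma_k(A+sB)=\sigma_k(A)\prod_{j=1}^k(1+s\mu_j). \tag{2}$$

**(KS)** (Krylov–Safonov; see [L, Chapter VII]). Bounded solutions of a linear, uniformly parabolic equation with bounded coefficients satisfy an interior Hölder estimate.

**(EK)** (Evans–Krylov, Caffarelli; see [CC, Theorems 6.6 and 8.1]). Let $F(N,x)$ be uniformly elliptic and concave in $N$, with $|F(0,x)|\le C$ and $|F(N,x)-F(N,y)|\le C(1+|N|)|x-y|^\delta$. Then bounded solutions of $F(D^2\psi,x)=0$ satisfy an interior $C^{2,\delta'}$ estimate for some $\delta'>0$.

Throughout, $c$ and $C$ are positive constants depending only on $n,k,\alpha,\beta$ and $M_0$.

## 2. Estimates from symmetry

The speed $\Phi$ has degree $m+1$ under dilations, and $d\tau/dt=\lambda^m$. So the rescaled embedding $\lambda^{-1}X$, which we call $X$ from now on, satisfies
$$\partial_\tau X=-\Phi\nu+\gamma X. \tag{3}$$
Write the hypersurface as $\{e^{\varphi(x,\tau)}x:x\in\mathbb S^n\}$. Its normal velocity is $u\,\partial_\tau\varphi$. Up to tangential reparametrization, (3) is therefore equivalent to
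$$\partial_\tau\varphi=\gamma-v,\qquad v=\Phi/u. \tag{4}$$
Let $D$ be the connection of $\mathbb S^n$, and put $\omega=(1+|D\varphi|^2)^{1/2}$ and $S=(I+D\varphi\otimes D\varphi)^{-1/2}$. In a suitable orthonormal frame,
$$u=\frac{e^\varphi}{\omega},\qquad h=\frac{I-S\,(D^2\varphi)\,S}{e^\varphi\,\omega}. \tag{5}$$
By (G), equation (4) is strictly parabolic on $k$-convex graphs. It has a unique smooth $k$-convex solution on a maximal interval $[0,T)$.

Regard $v=v[\varphi]$ as a differential operator. Since $v[\varphi+s]=e^{ms}v[\varphi]$ for constant $s$, its linearization has the form $\psi\mapsto mv\psi-P\psi$, where
$$P=q^{ij}D_iD_j+b^iD_i,\qquad (q^{ij})>0.$$
Equation (4) is invariant under time translations and rotations. Hence
$$(\partial_\tau-P)\psi=-mv\psi \tag{6}$$
holds for $\psi=\partial_\tau\varphi$, and for $\psi=K\varphi$ whenever $K$ is a rotation field of $\mathbb S^n$.

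The derivatives of $\varphi$ along the rotation fields $x_i\partial_j-x_j\partial_i$ are the components of
$$Z=x\wedge D\varphi:\ \mathbb S^n\to\Lambda^2\mathbb R^{n+1},\qquad |Z|=|D\varphi|.$$
Since $mv\ge0$, equation (6) gives
$$(\partial_\tau-P)|Z|^2\le-2q^{ij}\langle D_iZ,D_jZ\rangle\le0. \tag{7}$$

**Lemma 3.** *On $[0,T)$ we have $|D\varphi|\le C$, and each of $r,u,\Phi,\sigma_k$ lies between $c$ and $C$.*

*Proof.* The maximum principle for (7) bounds $|D\varphi|$. The maximum principle for (6), with $\psi=\gamma-v$, gives
$$\min\{\gamma,\min_{M_0}v\}\le v\le\max\{\gamma,\max_{M_0}v\}.$$

At a spatial maximum of $\varphi$, (5) gives $u=r$ and $h\ge I/r$, so $v\ge\gamma e^{m\varphi}$. The reverse inequalities hold at a spatial minimum. Thus $\max\varphi$ is a subsolution, and $\min\varphi$ a supersolution, of
$$y'=\gamma(1-e^{my}). \tag{8}$$
If $m=0$, the solutions of (8) are constant. If $m>0$, they tend to $0$ exponentially, because $e^{-my}-1$ is a multiple of $e^{-m\gamma\tau}$. So $\varphi$ is bounded. The remaining bounds follow from $u=r/\omega$, $\Phi=uv$ and $\sigma_k=r^{-\alpha}\Phi^\beta$. ∎

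## 3. The curvature estimate

Put $f=\beta^{-1}\log\sigma_k$, so that $\log\Phi=a\log r+f(h)$. Write $f^{ij}$ for the first derivatives of $f$ and $f''$ for its Hessian. By homogeneity, $f^{ij}h_{ij}=p$.

**Lemma 4.** *At any $A\in\Gamma_k$, for every symmetric matrix $B$,*
$$-\beta f''(B,B)=\sum_j\mu_j^2\ \ge\ \Big(\frac{\operatorname{tr}B}{\operatorname{tr}A}\Big)^2.$$

*Proof.* The equality follows from (2). On the interval $|s|\max_j|\mu_j|<1$, the product (2) does not vanish. There $A+sB$ stays in $\Gamma_k$, so $\operatorname{tr}A+s\operatorname{tr}B>0$. Hence $|\operatorname{tr}B|/\operatorname{tr}A\le\max_j|\mu_j|$. ∎

We now work in the parametrization (3), with the induced connection $\nabla$ and an orthonormal frame. The time derivative of $h$ is taken as a $(1,1)$-tensor, and $r_i=\nabla_ir$. The standard variation formulas (see [A1]), with the terms due to the dilation included, are
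$$\partial_\tau h_{ij}=\nabla_i\nabla_j\Phi+\Phi(h^2)_{ij}-\gamma h_{ij},\qquad \partial_\tau\log r=\gamma-\frac{\Phi u}{r^2}. \tag{9}$$
The Gauss formula and Simons' identity give
$$\begin{aligned}\nabla_i\nabla_j\log r&=r^{-2}(\delta_{ij}-2r_ir_j-uh_{ij}),\\ f^{ls}\nabla_i\nabla_jh_{ls}&=f^{ls}\nabla_l\nabla_sh_{ij}+f^{ls}(h^2)_{ls}\,h_{ij}-p\,(h^2)_{ij}.\end{aligned} \tag{10}$$

Define
$$L=\partial_\tau-\Phi f^{ij}\nabla_i\nabla_j,\qquad R=\Phi\Big(f^{ij}(h^2)_{ij}-\frac{au}{r^2}\Big),\qquad \xi=\nabla\log\Phi.$$
Substituting (9) into $\partial_\tau\log\Phi=a\,\partial_\tau\log r+f^{ij}\partial_\tau h_{ij}$ gives
$$L\Phi=\big(R+(m+1)\gamma\big)\Phi. \tag{11}$$
Differentiating $\log\Phi$ twice in space gives
$$\Phi^{-1}\nabla_i\nabla_j\Phi=\xi_i\xi_j+a\nabla_i\nabla_j\log r+f^{ls}\nabla_i\nabla_jh_{ls}+f''(\nabla_ih,\nabla_jh).$$
With (9) and (10), this yields
$$Lh_{ij}=(R-\gamma)h_{ij}+\Phi\Big[(1-p)(h^2)_{ij}+\frac a{r^2}(\delta_{ij}-2r_ir_j)+\xi_i\xi_j+f''(\nabla_ih,\nabla_jh)\Big]. \tag{12}$$
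If $p\ge1$, taking the trace gives
$$LH\le(R-\gamma)H+\Phi\Big(\frac{an}{r^2}+E\Big),\qquad E=|\xi|^2+\sum_if''(\nabla_ih,\nabla_ih). \tag{13}$$
The same function $R$ appears in (11) and (13), so it cancels in the quotient $H/\Phi$.

Below, "a maximum" means a maximum over space and over $0\le\tau\le\tau_1$, for an arbitrary $\tau_1<T$, attained at a positive time. A maximum attained at time $0$ is controlled by $M_0$. At a maximum of a quotient $U/W$ of positive functions,
$$\nabla\log U=\nabla\log W\qquad\text{and}\qquad \frac{LU}{U}\ge\frac{LW}{W}.$$

**Proposition 5.** *If $0<\beta\le1$, then on $[0,T)$*
$$\frac H\Phi\le\max\Big\{\max_{M_0}\frac H\Phi,\ \frac{an}{(m+2)\gamma\,\inf r^2}\Big\},$$
*where the infimum is over space and time. If also $k\ge2$, then $|h|\le C$.*

*Proof.* Here $p\ge1$. At a maximum of $H/\Phi$ we have $\nabla\log H=\xi$, so Lemma 4 gives $E\le(1-1/\beta)|\xi|^2\le0$. By (11) and (13),
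$$0\le\frac{LH}H-\frac{L\Phi}\Phi\le-(m+2)\gamma+\frac{an}{r^2}\,\frac\Phi H.$$
This is the stated bound, and Lemma 3 then gives $H\le C$. If $k\ge2$, then $|h|^2=H^2-2\sigma_2<H^2$. ∎

## 4. Existence and convergence

Theorem 1 follows from Proposition 5 and the next statement, which holds for all $k\ge1$ and $\beta>0$.

**Proposition 6.** *If $|h|\le C$ on $[0,T)$, then $T=\infty$, and $\varphi$ converges exponentially in $C^\infty$ to a constant.*

*Proof.* Since $\sigma_k\ge c$, the matrix $h$ stays in a compact set $\mathcal K\subset\Gamma_k$. By (5), $\varphi$ is bounded in $C^2$. Hence the coefficients of (6) are bounded, and $(q^{ij})\ge cI$.

*Regularity.* The operator in (4) need not be concave, so we use the standard argument on time slices [A2, §4]. We work away from $\tau=0$. By (KS) applied to (6), $v$ is uniformly Hölder continuous. At each fixed time,
$$\sigma_k(h)^{1/k}=(uv\,r^{-a})^{1/p}.$$
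Replace $\sigma_k^{1/k}$ by the infimum of its tangent planes at points of $\mathcal K$. This function is concave and uniformly elliptic, and it agrees with $\sigma_k^{1/k}$ on $\mathcal K$. Now regard $\varphi$, $D\varphi$ and $v$ as given Hölder functions. By (5), $-\varphi$ solves in local coordinates an equation to which (EK) applies. So $\varphi(\cdot,\tau)$ is uniformly bounded in $C^{2,\delta'}$.

Since $\partial_\tau\varphi$ is bounded, interpolation shows that $D\varphi$ and $D^2\varphi$ are also uniformly Hölder in time. Repeated Schauder estimates for (6) then bound all derivatives of $\varphi$, uniformly in $\tau$. If $T$ were finite, the solution would extend smoothly to $\tau=T$ with $h\in\mathcal K$ and could be continued. Thus $T=\infty$.

*Decay.* As $n\ge2$, at each $x\in\mathbb S^n$ there is a unit tangent vector $e\perp D\varphi$. The two terms of
$$D_eZ=e\wedge D\varphi+x\wedge D_eD\varphi$$
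are orthogonal, so $|DZ|\ge|e\wedge D\varphi|=|Z|$. Then (7) gives $(\partial_\tau-P)|Z|^2\le-2c|Z|^2$. Therefore $|D\varphi|\le Ce^{-c\tau}$.

If $m=0$, comparison with (8) shows that the intervals $[\min\varphi,\max\varphi]$ are nested, and their lengths are at most $Ce^{-c\tau}$. If $m>0$, comparison with (8) shows that $\varphi\to0$ exponentially. In both cases $|\varphi-\varphi_\infty|\le Ce^{-c\tau}$ for some constant $\varphi_\infty$. The interpolation inequality $\|\psi\|_{C^l}^2\le C_l\|\psi\|_{C^0}\|\psi\|_{C^{2l}}$, applied to $\psi=\varphi-\varphi_\infty$, gives exponential convergence in every $C^l$. ∎

The range $0\le\tau<\infty$ corresponds to $0\le t<\infty$, and $\lambda(t)\to0$. Undoing the rescaling completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

By Proposition 6, it suffices to bound $|h|$. All three bounds follow from (11) and (12). The test functions in (a) and (b) are variants of those in [LXZ], and (c) follows the method of [LSW, LXZ]. Put $z=a\nabla\log r$. Then $|z|\le C$ and $\nabla(f(h))=\xi-z$.

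For (a) and (b), we perturb the denominator $\Phi$. Let
$$w=\Phi-\varepsilon-\varepsilon^2\Phi^2,\qquad \theta=\frac{d\log w}{d\log\Phi}=1+\frac{\varepsilon-\varepsilon^2\Phi^2}{w}.$$
By Lemma 3, we can fix $\varepsilon>0$ so small that $w\ge c$, $\theta-1\ge c$ and $(\theta-1)a\Phi u/r^2\le\gamma$. Then (11) gives
$$\frac{Lw}w=\theta\big(R+(m+1)\gamma\big)+\frac{2\varepsilon^2\Phi^3}{w}f^{ij}\xi_i\xi_j\ \ge\ R+cf^{ij}\big((h^2)_{ij}+\xi_i\xi_j\big). \tag{14}$$

**(a) $\beta=k\ge2$.** Here $p=1$, and the mean of the numbers $\mu_j$ in (2) is $\bar\mu=f^{ij}B_{ij}$. Replacing $B$ by $B-\bar\mu A$ replaces each $\mu_j$ by $\mu_j-\bar\mu$. So Lemma 4 gives
$$-f''(B,B)=\bar\mu^2+\frac1k\sum_j(\mu_j-\bar\mu)^2\ge\bar\mu^2+\frac1k\Big(\frac{\operatorname{tr}B}{\operatorname{tr}A}-\bar\mu\Big)^2.$$
At a maximum of $H/w$ we have $\nabla\log H=\theta\xi$. Taking $B=\nabla_ih$ and summing over $i$,
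$$E\le|\xi|^2-|\xi-z|^2-\frac1k|(\theta-1)\xi+z|^2\le C|\xi|-c|\xi|^2\le C.$$
Now (13) and (14) give $0\le-\gamma+C/H$ at that point. Hence $H/w$ is bounded, and $|h|<H\le C$.

**(b) $k=1$.** Lemma 3 gives $c\le H\le C$, so $(f^{ij})=I/(\beta H)\ge cI$. Since $H>0$, it suffices to bound the largest principal curvature $\kappa$, which satisfies $\kappa\ge H/n\ge c$.

At a maximum of $\kappa/w$, let $e_1$ be a unit eigenvector for $\kappa$. As usual, we may apply the maximum principle to $h_{11}/w$, with $e_1$ extended by parallel transport. From (12), (14) and $f''\le0$,
$$0\le\frac{Lh_{11}}\kappa-\frac{Lw}w\le\Big(\frac C\kappa-c\Big)\big(\kappa^2+|\xi|^2\big).$$
So $\kappa\le C$ at that point, and therefore everywhere.

**(c) $M_0$ uniformly convex.** Work on the maximal time interval on which $h>0$. Consider a maximum of the largest eigenvalue of $h^{-1}$. Diagonalize $h$ there, with smallest eigenvalue $\kappa_1$, and put $B=\nabla_1h$. Differentiating the inverse matrix and using the Codazzi equations gives
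$$0\ge-\kappa_1^2\,L(h^{-1})_{11}=Lh_{11}+2\Phi f^{ij}(Bh^{-1}B)_{ij}. \tag{15}$$

We use the classical fact that $(\sigma_n/\sigma_{n-k})^{1/k}$ is concave on positive definite matrices (see [A3, §2]). Its value at $N$ is $\exp(-f(N^{-1})/p)$. Along the line $N_s=h^{-1}-s\,h^{-1}Bh^{-1}$, the first two derivatives of $N_s^{-1}$ at $s=0$ are $B$ and $2Bh^{-1}B$. Concavity along this line therefore says
$$f''(B,B)+2f^{ij}(Bh^{-1}B)_{ij}\ge\frac1p(f^{ij}B_{ij})^2=\frac1p(\xi_1-z_1)^2.$$
Insert this and (12) into (15). Since $R\ge-C$ and $\kappa_1\le\sigma_k^{1/k}\le C$, we obtain
$$C\kappa_1\ge\frac a{r^2}(1-2r_1^2)+\xi_1^2+\frac1p(\xi_1-z_1)^2.$$
By Cauchy–Schwarz and $a\ge p+1$, the last two terms sum to at least $z_1^2/(p+1)\ge ar_1^2/r^2$. Also $1-r_1^2\ge u^2/r^2$. Hence $C\kappa_1\ge au^2/r^4\ge c$.

Thus $h\ge cI$ on the whole interval, which must then be $[0,T)$. Finally, $\kappa_{\max}\kappa_{\min}^{k-1}\le\sigma_k\le C$ bounds $|h|$. ∎
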